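\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\del}{\partial}
\newcommand{\dl}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\ut}{{\tilde u}}
\newcommand{\pb}{{\bar p}}
\newcommand{\Hm}{\mathcal{H}_m}
\DeclareMathOperator{\ran}{ran}
\def\<#1,#2>{\langle#1,#2\rangle}
\newenvironment{statement}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title{How many fields does BRS invariance need \\ for a massive boson?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive spin-1 particle can be described by fields of dimension one, at
the price of a St\"uckelberg scalar and two ghosts: seven components in
all. We determine the lowest such price for every integer spin~$j$. The
fields may carry arbitrary tensor representations of the Lorentz group and
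arbitrary ghost numbers. If the BRS variation is of first order, at least
$(2j+1)(2j^2+2j+3)/3$ components are needed, and exactly one system attains
the bound: the known tower of St\"uckelberg fields. If higher derivatives
are admitted in the variation, the minimum drops to exactly $4j^2+2j+1$. We
first reduce the problem to one finite complex for each spin in the rest
frame. Then we let the spin vary continuously, and obtain the main bound
from the signature of the indefinite metric. Last we identify the minimal
system and return to Fock space.
\end{abstract}

\tableofcontents

\section{The problem of the cohomological extension}

\subsection{Some history}

The Proca field has scaling dimension two, which is too high for the usual
power counting. D\"utsch and Schroer~\cite{DS} described the remedy as a
\textit{cohomological extension} of Wigner's representation: the physical
states are realized as $\ker Q/\ran Q$ in a larger space, generated by
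fields of dimension one. The lectures of Gracia-Bond\'{\i}a~\cite{GB}, our
point of departure, work this out for spin~1. There the photon's BRS charge
ceases to be nilpotent when a mass is turned on, and a scalar~$B$ repairs
it. The outcome is
\begin{equation}
sA^\mu = i\del^\mu u, \quad sB = imu, \quad su = 0, \quad
s\ut = -i(\del\cdot A + mB),
\label{eq:seven}
\end{equation}
on a Krein space whose Krein operator commutes with the Poincar\'e group.
This shows that seven components suffice for spin~1. It leaves open whether
some quite different multiplet would do better.

For higher spins there are many constructions. Dimensional reduction of
Fronsdal's theory~\cite{Fronsdal,ADY} gives a tower of St\"uckelberg
fields, familiar in the form due to Zinoviev~\cite{Zinoviev}. BRS operators
for general spin were built by Siegel and Zwiebach~\cite{SZ} and by
Buchbinder and Krykhtin~\cite{BK}, among others. Covariant gauge fixing of
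the tower is treated in~\cite{Metsaev,Asano,FK}. Asano~\cite{Asano} calls
her version minimal, and shows its Lagrangian to be unique once the fields
and the form of the gauge transformations are prescribed. For spin~2,
Grigore and Scharf~\cite{GS} use only 22 components, against the tower's~25,
but find an extra physical scalar, which they expected to be unavoidable.

All these works begin by choosing the fields. The choice is not innocent:
the chiral actions of~\cite{OS,Delplanque} show that tensors other than the
symmetric ones can save many auxiliary fields. We know of no earlier lower
bound valid for all BRS multiplets, nor of a uniqueness theorem with the
multiplet left free. Our purpose is to supply both.

\subsection{The rules of the game}

Consider finitely many free tensor fields on four-dimensional Minkowski
space, ghosts included, obeying the Klein--Gordon equation with mass $m>0$.
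As in~\cite{GB}, their graded commutators are \textit{constant} multiples
of the Jordan--Pauli function. This is the meaning of `dimension one'. The
one-particle vectors are then functions on the mass hyperboloid~$\Hm$ with
values in a finite-dimensional space~$V$. Their indefinite product is the
integral of a constant form on~$V$. A charge~$Q$ that annihilates the vacuum
and generates a linear local variation of the fields acts on them as
multiplication by a polynomial~$q(p)$.

We retain only these data. A \textit{BRS system of spin~$j$} consists of the
following.

\begin{enumerate}
\item
A finite-dimensional complex representation $V=\bigoplus_gV^g$ of the proper
orthochronous Lorentz group, graded by the ghost number~$g$. It has an
invariant nondegenerate hermitian form $\<\cdot,\cdot>$, with
$V^g\perp V^{g'}$ unless $g+g'=0$.

\item
A Lorentz covariant polynomial $q(p)$, whose values map $V^g$
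to~$V^{g+1}$. For $p\in\Hm$ it is symmetric with respect to the form, and
$q(p)^2=0$.

\item
At $\pb=(m,\vec0)$, the cohomology $\ker q(\pb)/\ran q(\pb)$ is required to
be the spin-$j$ representation of the rotation group, with positive definite
induced form.
\end{enumerate}

The number of field components is $\dim V$. The system is of \textit{first
order} if $q$ has degree at most one. In that case $s$ raises dimensions by
at most one unit, as it does in~\eqref{eq:seven}. Two systems are
\textit{equivalent} if a constant Lorentz-equivariant isometry, preserving
the ghost number, intertwines their operators $q(p)$ on~$\Hm$.

We assume no Lagrangian, no parity invariance and no massless limit.
Tensors of mixed symmetry and ghosts for ghosts are allowed.

\subsection{Three questions}

\begin{itemize}
\item
How small can $\dim V$ be?

\item
Is the smallest system unique?

\item
Does the order of the BRS variation matter?
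\end{itemize}

Here are the answers. Throughout, $j\ge1$ is an integer.

\begin{statement}{Theorem A}
Every first-order BRS system of spin~$j$ satisfies
$$
\dim V \ge N_j := \tfrac13(2j+1)(2j^2+2j+3).
$$
Up to equivalence, exactly one attains the bound. It is made of symmetric
traceless tensors: bosons of ranks $0,\dots,j$, a second set of bosons of
ranks $0,\dots,j-2$, and a ghost and an antighost of each rank
$0,\dots,j-1$. Its BRS operator is given by~\eqref{eq:tower} below.
\end{statement}

Thus $N_j=7,25,63,129,\dots$ The minimal system is the known St\"uckelberg
tower. What is new is that nothing smaller exists, and nothing else of the
same size.

\begin{statement}{Theorem B}
Among BRS systems of spin~$j$ and of any order, the least value of $\dim V$
is $4j^2+2j+1$.
\end{statement}

\section{BRS systems at rest}

\subsection{Tensors as polynomials}

By covariance, everything is decided at~$\pb$. We split $q(\pb)$ into spin
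blocks, in the manner of the Gelfand--Yaglom theory of wave
equations~\cite{GMS}, using a standard oscillator model (an instance of Howe
duality~\cite{Howe}).

Let $\xi,\zeta$ be two-component variables transforming under
$A\in SL(2,\mathbb C)$ by $A$ and $(A^\dagger)^{-1}$ respectively. For
integers $n\ge|\dl|$, let $V_{n,\dl}$ be the space of polynomials of degree
$n+\dl$ in~$\xi$ and $n-\dl$ in~$\zeta$. These are all the irreducible tensor
representations. The space $V_{n,\dl}$ has dimension $(n+1)^2-\dl^2$ and
contains once each spin~$k$ with $|\dl|\le k\le n$. In particular $V_{n,0}$
is the symmetric traceless tensor of rank~$n$.

We call $(n,\dl)$ a \textit{site}, and say it is \textit{diagonal} if
$\dl=0$. Two sites are \textit{neighbours} if they differ by $(\pm1,0)$ or
$(0,\pm1)$.

Let $(\cdot,\cdot)$ be the Bargmann--Fock product of polynomials and let $S$
exchange $\xi$ with~$\zeta$. The hermitian form $(\cdot,S\,\cdot)$ is Lorentz
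invariant and pairs $V_{n,\dl}$ with~$V_{n,-\dl}$. By Schur's lemma,
$$
V = \bigoplus_{n,\dl} V_{n,\dl}\ox E_{n,\dl}, \qquad
\<\cdot,\cdot> = (\cdot,S\,\cdot)\ox h.
$$
The multiplicity spaces $E_{n,\dl}$ are graded, and the nondegenerate
hermitian form~$h$ pairs $E^g_{n,\dl}$ with~$E^{-g}_{n,-\dl}$. A site is
\textit{occupied} if $E_{n,\dl}\ne0$.

By the Clebsch--Gordan rule, a four-vector operator connects only
neighbouring sites, and between two neighbours it is unique up to a factor.
The time components of these operators are
$$
U_+ = \xi_1\zeta_2 - \xi_2\zeta_1, \quad U_- = -U_+^\dagger, \quad
R_+ = \xi\cdot\del_\zeta, \quad R_- = \zeta\cdot\del_\xi.
$$
Here $U_\pm$ shift~$n$ and $R_\pm$ shift~$\dl$. The $U$'s commute with
the~$R$'s, and
$$
[U_+,U_-] = 2n+2, \quad [R_+,R_-] = 2\dl, \quad SU_+S = -U_+, \quad
SR_+S = R_-.
$$
So for a first-order system,
\begin{equation}
q(\pb)/m = U_+\ox a_+ + U_-\ox a_- + R_+\ox r_+ + R_-\ox r_- + 1\ox\mu.
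\label{eq:arrows}
\end{equation}
We refer to $a_\pm,r_\pm,\mu$ as \textit{arrows}. They act on the
multiplicity spaces and raise the ghost number by one. The symmetry of~$q$
says that, with respect to~$h$,
$$
a_+^* = a_-, \qquad r_\pm^* = r_\pm, \qquad \mu^* = \mu.
$$

\subsection{One complex for each spin}

Write $\la_x:=x(x+1)$. Fix a spin~$k$. For $|\dl|\le k\le n$, a highest
weight vector of that spin in $V_{n,\dl}$ is
$$
e_{n,\pm|\dl|} := U_+^{n-k}R_\pm^{|\dl|}(\xi_1\zeta_1)^k.
$$
The vector $(\xi_1\zeta_1)^k$ is annihilated by $U_-$ and by~$R_\pm^{k+1}$.
The commutation relations then give
$$
U_-e_{n,\dl} = (\la_k-\la_n)\,e_{n-1,\dl}, \qquad
R_\mp e_{n,\pm\kappa} = (\la_k-\la_{\kappa-1})\,e_{n,\pm(\kappa-1)}
\quad (\kappa\ge1).
$$
Moreover $Se_{n,\dl}=(-1)^{n-k}e_{n,-\dl}$. Therefore, up to a positive
factor depending only on~$k$, the product $(e_{n,\dl},Se_{n,-\dl})$ is the
value at $\la=\la_k$ of
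\begin{equation}
w_{n,\dl}(\la) := \prod_{i=k+1}^n(\la-\la_i)\prod_{i=0}^{|\dl|-1}(\la-\la_i).
\label{eq:weights}
\end{equation}

We identify the highest weight vectors of spin~$k$ in~$V$ with
$$
W_k := \bigoplus_{|\dl|\le k\le n}E_{n,\dl}, \qquad\text{with the form}\quad
\bigoplus w_{n,\dl}(\la_k)\,h.
$$
Let $q_k$ be the restriction of $q(\pb)/m$ to~$W_k$. Then $q_k^2=0$, and
$q_k$ is acyclic for $k\ne j$.

For a first-order system, $q_k$ is the sum of the arrows between the sites
containing spin~$k$, multiplied by the following \textit{coefficients},
taken at $\la=\la_k$:
\begin{equation}
\begin{array}{cl}
1 & \text{for $\mu$, and for arrows raising $n$ or $|\dl|$;} \\[2pt]
\la-\la_n & \text{for the arrow from $n$ to $n-1$;} \\[2pt]
\la-\la_{\kappa-1} & \text{for the arrow from $|\dl|=\kappa$ to
$|\dl|=\kappa-1$.}
\end{array}
\label{eq:coefficients}
\end{equation}
Between sites containing spin~$k$, none of them vanishes at~$\la_k$. We
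shall use three properties of this rule.

\begin{itemize}
\item
For every real~$\la$, the arrows with the
coefficients~\eqref{eq:coefficients} add up to an operator symmetric for the
weights~\eqref{eq:weights}. Indeed, the coefficient of an arrow lowering $n$
or~$|\dl|$ is the ratio of the weights at its two ends.

\item
All two-step paths from a site to a \textit{different} given site carry the
same product of coefficients. Indeed, the coefficient of a step in~$n$ does
not depend on~$\dl$, and vice versa.

\item
The block of $q_k^2$ from a site to itself is the value at $\la_k$ of
\begin{equation}
\mu^2 + (\la-\la_{n+1})a_-a_+ + (\la-\la_n)a_+a_- + (\la-\la_\dl)r_-r_+
+ (\la-\la_{-\dl})r_+r_-.
\label{eq:loop}
\end{equation}
(A term passing through a site without spin~$k$ has coefficient zero
at~$\la_k$.) This expression is affine in~$\la$. If $n>|\dl|$ the site
contains two different spins, and so \eqref{eq:loop} vanishes \textit{for
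all}~$\la$.
\end{itemize}

\subsection{What the signature knows}

In this subsection the order of~$q$ is arbitrary. By the signature of a
hermitian form we mean the number of positive squares minus the number of
negative ones.

The range of a symmetric operator of square zero is isotropic, and its
orthogonal complement is the kernel. Hence a nondegenerate space has the
same signature as the cohomology of such an operator. In particular $W_k$
has signature~$\dl_{kj}$.

Let $\tau_n$ be the signature of $h$ on~$E_{n,0}$. Off-diagonal sites come
in dual pairs and contribute nothing to the signature of~$W_k$. The weight
$w_{n,0}(\la_k)$ has sign $(-1)^{n-k}$. Thus
$\sum_{n\ge k}(-1)^{n-k}\tau_n=\dl_{kj}$. Adding the equations for $k$ and
$k+1$, we obtain
\begin{equation}
\tau_j = \tau_{j-1} = 1, \qquad \tau_n = 0 \quad\text{otherwise.}
\label{eq:signature}
\end{equation}
Only ghost number zero contributes to~$\tau_n$. So every system contains
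bosons of ranks $j$ and~$j-1$. For $j=1$, these are the vector potential and
the St\"uckelberg scalar.

\begin{proof}[Proof of Theorem B]
For $k<j$, both bosons contribute to the even part of~$W_k$. Since $W_k$ is
acyclic, its odd part has the same dimension as its even part. Hence
$\dim W_k\ge4$. Also $\dim W_j\ge1$. Therefore
$$
\dim V = \sum_k(2k+1)\dim W_k \ge 4j^2+2j+1.
$$

To attain the bound, let $E_{j,0}$ be spanned by a unit vector~$x_j$. Let
$E_{j-1,0}$ be spanned by a unit vector $x_{j-1}$ and a dual pair
$c,\tilde c$ of ghost numbers $-1,+1$. Choose a real polynomial~$f$ with
$f(\la_k)^2=\la_j-\la_k$ for $0\le k\le j-1$. With $J^2$ the Casimir operator
of the rotations, put
$$
q(\pb)(v\ox c) = m\,\bigl(U_+v\ox x_j + f(J^2)v\ox x_{j-1}\bigr).
$$
Define $q(\pb)$ on~$V^0$ as the adjoint of this map, and as zero on~$V^1$.
This is the value at~$\pb$ of a covariant polynomial, because $m^2J^2$ is
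minus the square of the Pauli--Luba\'nski vector at~$\pb$.

For $k<j$, the square of $q_kc$ is proportional to
$(\la_k-\la_j)+f(\la_k)^2=0$, and so $q_k^2=0$. The complex $W_k$ has
dimensions $1,2,1$, with the first map injective and the second, its
adjoint, surjective. It is thus acyclic. Finally $W_j$ is spanned by~$x_j$,
and is positive.
\end{proof}

\section{Spin as a continuous parameter}

From now on the system is of first order.

\subsection{An obstruction}

In~\eqref{eq:weights} and~\eqref{eq:coefficients}, nothing obliges $\la$ to
be of the form $k(k+1)$. For large~$\la$ all the weights are positive. Then,
for $k<j$, the signature of $W_k$ becomes $\tau_j+\tau_{j-1}=2$ instead
of~$0$. So something must stop the complex from deforming, by the following
remark.

\begin{statement}{Lemma}
Let $\hat q(\la)$ be a polynomial family of operators on a
finite-dimensional space, with $\hat q(\la)^2=0$ for all~$\la$, and acyclic
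for one value of~$\la$. Then for all but finitely many~$\la$, every
nondegenerate hermitian form for which $\hat q(\la)$ is symmetric has
signature zero.
\end{statement}

\begin{proof}
An operator of square zero has rank at most half the dimension, with
equality exactly when it is acyclic. Equality is expressed by the
nonvanishing of a minor. If it holds once, it holds for all but finitely
many~$\la$. The signature is that of the cohomology.
\end{proof}

We shall see that stopping the deformation always costs fields.

\subsection{Thin hooks}

The \textit{hook}~$t$ is the set of sites with $n-|\dl|=t$. Neighbouring
sites lie in consecutive hooks. Let
$$
\nu_t := \sum_{n-|\dl|=t}\dim E_{n,\dl}
$$
be the number of irreducible fields in that hook. The sites $(n,\pm\dl)$ have
equal multiplicities, and therefore
\begin{equation}
\nu_t \equiv \tau_t \pmod 2.
\label{eq:parity}
\end{equation}

Call the hook \textit{thin} if $\nu_t\le2$. A nonempty thin hook occupies
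either its diagonal site alone, or two mirror sites $(n,\pm\dl)$ with
multiplicity one. In both cases its ghost numbers are $\pm g$ for a
single~$g$, so they differ by an even number. It follows that $\mu=0$ on a
thin hook.

The key step is that a thin hook forces many off-diagonal fields to appear.

\begin{statement}{Proposition}
Suppose that $0\le t\le j-1$ and that hook~$t$ is thin. Then for each
$\kappa=1,\dots,t+1$ there is an occupied site with $|\dl|=\kappa$ in some
hook $t'\ge t$.
\end{statement}

\begin{proof}
Assume this fails for some~$\kappa$. We shall deform $q_t$ so as to
contradict the Lemma. Divide the occupied sites containing spin~$t$ into
three sets:
\begin{itemize}
\item
$\mathcal A$, the sites with $|\dl|<\kappa$ in hooks above~$t$;
\item
$\mathcal Z$, the sites with $|\dl|<\kappa$ in hook~$t$;
\item
$\mathcal O$, all the others.
\end{itemize}
Put $\mathcal P=\mathcal A\cup\mathcal Z$. Every site with $|\dl|<\kappa$ in
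a hook $t'\ge t$ does contain spin~$t$. By our assumption, then, all the
occupied neighbours of a site of~$\mathcal A$ lie in~$\mathcal P$. Note also
that $\mathcal O$ has no diagonal sites, and that the sites of~$\mathcal Z$,
if any, share the same~$n$ and the same weight~$w_{\mathcal Z}$.

\smallskip

\textit{Paths between $\mathcal A$ and $\mathcal O$.} A two-step path between
a site of~$\mathcal A$ and a site of~$\mathcal O$ passes through~$\mathcal Z$.
When two given non-neighbouring sites are joined by two such paths, the
intermediate sites are opposite corners of a square, and have different
values of~$n$. That cannot happen inside~$\mathcal Z$. So there is at most one
path, and $q_t^2=0$ gives:
\begin{equation}
\text{each two-step composite of arrows between $\mathcal A$ and $\mathcal O$
vanishes.}
\label{eq:crossing}
\end{equation}

\smallskip

\textit{The exceptional case.} An operator of ghost number two from a site
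of~$\mathcal Z$ to itself must vanish, unless $\mathcal Z=\{(t,0)\}$ and
$E_{t,0}$ is spanned by vectors $c,\tilde c$ of ghost numbers $-1,+1$. We say
we are in the exceptional case if that happens and moreover $a_-a_+c\ne0$.

In that case $a_+c\ne0$, and $\tilde c$ lies in the range of~$a_-$.
By~\eqref{eq:crossing}, the arrows from~$\mathcal O$ to~$\mathcal Z$ take
their values in the kernel of~$a_+$. That kernel is graded and does not
contain~$c$, so the values are multiples of~$\tilde c$. Again
by~\eqref{eq:crossing}, the arrows from~$\mathcal Z$ to~$\mathcal O$
annihilate~$\tilde c$. Hence in the exceptional case
\begin{equation}
\text{each composite $\mathcal O\to\mathcal Z\to\mathcal O$ vanishes.}
\label{eq:return}
\end{equation}

\smallskip

\textit{The deformation.} Put
$\phi(\la)=(\la-\la_{t+1})/(\la_t-\la_{t+1})$ in the exceptional case, and
$\phi=1$ otherwise. Define $\hat q(\la)$ on~$W_t$ as follows. The arrows
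inside~$\mathcal P$ receive the coefficients~\eqref{eq:coefficients}
at~$\la$. The arrows from~$\mathcal O$ to~$\mathcal Z$ receive their
coefficients at~$\la_t$, times~$\phi(\la)$. All the other arrows keep their
coefficients at~$\la_t$. Then $\hat q(\la_t)=q_t$, which is acyclic since
$t\ne j$.

We check that $\hat q(\la)^2=0$, block by block.

\begin{enumerate}
\item
Take two different sites of~$\mathcal P$. If one is in~$\mathcal A$, all
two-step paths between them stay in~$\mathcal P$. If both are
in~$\mathcal Z$, a path exists only between $(n,1)$ and $(n,-1)$, and it goes
through $(n,0)\in\mathcal A$. Either way the paths have a common coefficient,
nonzero at~$\la_t$. The block vanishes at~$\la_t$, hence always.

\item
From a site of~$\mathcal A$ to itself the block is~\eqref{eq:loop}. It
vanishes identically because $n-|\dl|>t\ge0$.

\item
From a site of~$\mathcal Z$ to itself the block vanishes by ghost number,
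unless $\mathcal Z=\{(t,0)\}$. For that site it has the form
$(\la-\la_{t+1})a_-a_+ + \phi(\la)L$, where the constant operator~$L$
collects the loops through~$\mathcal O$. It vanishes at~$\la_t$. If
$a_-a_+=0$ then $L=0$. Otherwise the block is $\phi(\la)$ times its value
at~$\la_t$.

\item
Between $\mathcal A$ and~$\mathcal O$ the blocks vanish
by~\eqref{eq:crossing}.

\item
Between $\mathcal Z$ and~$\mathcal O$, the intermediate site cannot be
in~$\mathcal A$, and $\mu=0$ on~$\mathcal Z$. So it lies in~$\mathcal O$. The
block is its value at~$\la_t$, multiplied by $1$ or by~$\phi(\la)$.

\item
From $\mathcal O$ to~$\mathcal O$ the blocks do not depend on~$\la$. This is
clear if $\phi=1$, and follows from~\eqref{eq:return} otherwise.
\end{enumerate}

\smallskip

\textit{The signature.} Give the sites of~$\mathcal P$ the
weights~$w_{n,\dl}(\la)$, and those of~$\mathcal O$ the weights
$\rho(\la)\,w_{n,\dl}(\la_t)$, where
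$$
\rho(\la) := \phi(\la)\,w_{\mathcal Z}(\la)/w_{\mathcal Z}(\la_t),
\qquad\text{or $\rho:=1$ if $\mathcal Z$ is empty.}
$$
For large~$\la$ this defines a nondegenerate form on~$W_t$. The operator
$\hat q(\la)$ is symmetric for it. Inside $\mathcal P$ this was noted
after~\eqref{eq:coefficients}. Inside~$\mathcal O$ the form has only been
rescaled. Between $\mathcal Z$ and~$\mathcal O$, both sides of the symmetry
relation at~$\la_t$ are multiplied by~$\rho(\la)$.

Only diagonal sites contribute to the signature. They all lie
in~$\mathcal P$, where the weights are positive for large~$\la$.
By~\eqref{eq:signature} the signature is $\sum_{n\ge t}\tau_n=2$. This
contradicts the Lemma.
\end{proof}

\subsection{The count}

A site of hook~$t$ has dimension $(t+1)^2+2|\dl|(t+1)$. Thus
$$
\dim V = \sum_t\nu_t(t+1)^2 + X, \qquad
X := \sum_{n,\dl}2|\dl|\,(n-|\dl|+1)\dim E_{n,\dl}.
$$
We compare this with
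$$
N_j = (j+1)^2 + 3j^2 + 4\sum_{t=0}^{j-2}(t+1)^2.
$$
By~\eqref{eq:signature} and~\eqref{eq:parity} we have $\nu_j\ge1$. For the
same reason, a hook that is not thin has $\nu_t\ge3$ if $t=j-1$, and
$\nu_t\ge4$ if $t\le j-2$.

Suppose first that some hook below~$j$ is thin, and let $t$ be the highest
one. The Proposition provides occupied sites with
$\dl=\pm1,\dots,\pm(t+1)$, all in hooks $t'\ge t$. Therefore
$$
X \ge 2\sum_{\kappa=1}^{t+1}2\kappa(t+1) = 2(t+1)^2(t+2).
$$
The hooks $0,\dots,t$ account for at most $\frac23(t+1)(t+2)(2t+3)$ of~$N_j$.
So
$$
\dim V - N_j \ge \nu_0 + X - \tfrac23(t+1)(t+2)(2t+3)
\ge \nu_0 + \tfrac23\,t(t+1)(t+2).
$$
The last expression is positive unless $t=\nu_0=0$. In that event the two
sites with $\dl=\pm1$ lie in hooks $t'\ge1$, so that $X\ge8$ and
$\dim V-N_j\ge4$. A thin hook below~$j$ thus always gives $\dim V>N_j$.

If no hook below~$j$ is thin, then $\dim V\ge N_j$ at once. This proves the
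bound in Theorem~A. It also shows that equality holds only if all occupied
sites are diagonal and, writing $E_n:=E_{n,0}$,
\begin{equation}
\dim E_n = 4 \ \ (n\le j-2), \quad \dim E_{j-1} = 3, \quad \dim E_j = 1,
\quad E_n = 0 \ \ (n>j).
\label{eq:content}
\end{equation}

\section{The St\"uckelberg tower}

\subsection{There is at most one minimal system}

Assume $\dim V=N_j$. Then $r_\pm=0$, and $W_0$ contains all the occupied
sites. From $q_0^2=0$ and~\eqref{eq:loop} we read off
\begin{equation}
\begin{gathered}
a_\pm^2 = 0, \qquad \mu a_\pm + a_\pm\mu = 0, \qquad
\mu^2 = 2(n+1)\,a_-a_+ \ \text{ on } E_n, \\
a_+a_- = -a_-a_+ \ \text{ on $E_n$ for $n\ge1$.}
\end{gathered}
\label{eq:relations}
\end{equation}

We claim that $\mu^2\ne0$ on~$E_t$ for each $t\le j-1$. If not, also
$a_-a_+=0$ on~$E_t$. Give all the arrows of $W_t=\bigoplus_{n\ge t}E_n$ the
coefficients~\eqref{eq:coefficients} at~$\la$. The resulting operator has
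square zero: on~$E_t$ its diagonal block is $\mu^2+(\la-\la_{t+1})a_-a_+=0$,
and the other blocks vanish by~\eqref{eq:relations}. It is acyclic
at~$\la_t$, and for large~$\la$ it is symmetric for a form of signature~2.
The Lemma forbids this.

So three consecutive ghost numbers occur in~$E_t$. The ghost numbers are
symmetric about zero and $\dim E_t\le4$. Hence they are $-1,0,1$, and
$E_t^{\pm1}$ are lines. Let $c_t$ span $E_t^{-1}$, and put
$\theta_t:=h(a_+c_t,a_+c_t)$. By~\eqref{eq:relations},
\begin{gather*}
h(\mu c_t,\mu c_t) = 2(t+1)\theta_t \ne 0, \qquad
h(a_-c_t,a_-c_t) = -\theta_t \quad (t\ge1), \\
h(a_+c_{t-1},a_-c_{t+1}) = 0.
\end{gather*}

Now use~\eqref{eq:signature} and~\eqref{eq:content}. The lines $E_j^0$ and
$E_{j-1}^0$ are positive. Thus $\theta_{j-1}>0$, and $\theta_{j-2}>0$ if
$j\ge2$. For $1\le t\le j-2$ the plane $E_t^0$ has signature zero and the
orthogonal basis $a_+c_{t-1},a_-c_{t+1}$. Thus $\theta_{t-1}$ and
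$\theta_{t+1}$ have the same sign. It follows that all the $\theta_t$ are
positive, and we normalize them to~1.

Define
$$
x_t := a_+c_{t-1} \quad (1\le t\le j), \qquad
y_t := a_-c_{t+1} \quad (0\le t\le j-2),
$$
with $y_{-1}=y_{j-1}=0$. Let $x_0\in E_0^0$ be a positive unit vector
orthogonal to~$y_0$. The $x_t$ and the nonzero~$y_t$ form an orthogonal basis
in ghost number zero, with squares $+1$ and $-1$ respectively.

Write $\mu c_t=\beta_tx_t+\gamma_ty_t$, and put $\beta_j=\gamma_{j-1}=0$.
From $\mu a_+=-a_+\mu$ we get
$$
h(\mu c_{t+1},a_+c_t) = -h(a_-c_{t+1},\mu c_t), \qquad\text{that is,}\qquad
\gamma_t = \bar\beta_{t+1}.
$$
The square of $\mu c_t$ then gives $|\beta_t|^2-|\beta_{t+1}|^2=2(t+1)$,
whence $|\beta_t|^2=\la_j-\la_t$. Adjusting in turn the phases of
$x_0,c_1,\dots,c_{j-1}$, we make $\beta_0,\dots,\beta_{j-1}$ positive. We
arrive at
\begin{equation}
\begin{gathered}
a_+c_t = x_{t+1}, \qquad a_-c_t = y_{t-1}, \qquad
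\mu c_t = \beta_tx_t + \beta_{t+1}y_t, \\
\beta_t = \sqrt{(j-t)(j+t+1)}.
\end{gathered}
\label{eq:tower}
\end{equation}
On ghost number zero the arrows are fixed by taking adjoints, and on ghost
number one they vanish. No freedom remains.

\subsection{There is one}

Conversely, define a system by~\eqref{eq:arrows} and~\eqref{eq:tower}. Fix
$k\le j-1$ and abbreviate $w_t=w_{t,0}(\la_k)$. For $k\le t\le j-1$,
$$
q_kc_t = x_{t+1} + \beta_tx_t + \beta_{t+1}y_t + (\la_k-\la_t)\,y_{t-1}.
$$
Since $w_{t+1}=(\la_k-\la_{t+1})w_t$, we find
\begin{align*}
\<q_kc_t,q_kc_t> &= w_t\bigl[(\la_k-\la_{t+1}) + (\la_{t+1}-\la_t)
- (\la_k-\la_t)\bigr] = 0, \\
\<q_kc_t,q_kc_{t+1}> &= \beta_{t+1}w_{t+1}
- \beta_{t+1}(\la_k-\la_{t+1})w_t = 0.
\end{align*}
The other products vanish term by term. Hence $q_k^2=0$.

The components along the $x_{t+1}$ show that $q_k$ is injective on ghost
number~$-1$. By duality it is onto ghost number~$+1$. The three dimensions
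are $j-k$, $2(j-k)$ and $j-k$, so $W_k$ is acyclic. Finally $W_j$ is the
positive line spanned by~$x_j$, and $W_k=0$ for $k>j$. The proof of
Theorem~A is complete.

\subsection{Back to Fock space}

The minimal systems of both theorems come from local neutral fields, by the
usual recipe. The covariant form of $U_+$ is a multiple of the symmetric
traceless product with~$p$, and that of~$U_-$ a multiple of the contraction
with~$p$. Choose the phases of the tensors so that these multiples are
imaginary. The map $V^{-1}\to V^0$ then becomes a real differential
operator~$K$. Nilpotency says that $K^{\rm T}K=0$ on solutions of the
Klein--Gordon equation, the formal transpose being taken with the invariant
forms. With $\Phi$ the multiplet of bosons, one sets
$$
Q = \int d^3x\,(K^{\rm T}\Phi)\cdot\overleftrightarrow{\del_0}u, \qquad
s\Phi = iKu, \quad su = 0, \quad s\ut = -iK^{\rm T}\Phi.
$$
For $j=1$ this is~\eqref{eq:seven}.

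For completeness we note that the Krein structure of~\cite{GB} extends to
every BRS system. The argument is the familiar one,
compare~\cite{RR,DS}.

Write $q=q(\pb)$. Choose a graded, rotation-invariant, isotropic
complement~$Y$ of $\ker q$, and let $V_{\rm phys}=(Y\op qY)^\perp$. The form
$b(y,y')=\<y,qy'>/m$ on~$Y$ is hermitian and nondegenerate. Let $\vartheta$
be the sign of its Gram operator, with respect to a rotation-invariant scalar
product that makes the grading orthogonal. Then $\vartheta^2=1$ and
$b(\cdot,\vartheta\,\cdot)$ is positive definite. Put
$$
\eta y = q\vartheta y/m, \qquad \eta qy = m\vartheta y, \qquad
\eta = 1 \ \text{ on } V_{\rm phys}.
$$
Then $\eta^2=1$, and $\<\cdot,\eta\,\cdot>$ is a rotation-invariant scalar
product, for which $q/m$ is a partial isometry from $Y$ onto~$qY$.

Transport all this over $\Hm$ by boosts, and second quantize, with Fermi
statistics for odd ghost numbers. The Poincar\'e group acts unitarily on the
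Fock space~$H$ and commutes with~$\eta$. The charge~$Q$ is the direct sum of
its bounded restrictions to fixed particle number. It is closed and
$\eta$-selfadjoint, and
$$
[Q,Q^\dagger]_+ = m^2\,\mathbb N_{\rm unphys},
$$
where $\mathbb N_{\rm unphys}$ counts the quanta outside~$V_{\rm phys}$.
Hence $\|Q\psi\|\ge m\|\psi\|$ for $\psi\perp\ker Q$ in the domain of~$Q$,
and likewise for~$Q^\dagger$. Both ranges are therefore closed, and
$H=\ran Q\op\ran Q^\dagger\op H_{\rm phys}$, with $H_{\rm phys}$ the Fock
space of the spin-$j$ particle.

\subsection{Taking stock}

\begin{itemize}
\item
For spin~1, the system~\eqref{eq:seven} is the unique smallest one \textit{of
any order}. Indeed, equality in Theorem~B leaves one vector, of ghost number
zero, and four scalars. Every rotation-invariant $q(\pb)$ of ghost number one
on that space has the form~\eqref{eq:arrows}. So Theorem~A applies.

\item
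For spin~2, no first-order variation on fewer than 25 components can remove
the extra scalar of~\cite{GS}. A second-order one does it with~21. With
$h_{\mu\nu}$ traceless, the system of Theorem~B reads, in a suitable
normalization,
\begin{align*}
sh_{\mu\nu} &= i\bigl(\del_\mu u_\nu + \del_\nu u_\mu
- \tfrac12g_{\mu\nu}\,\del\cdot u\bigr), \\
sv_\mu &= i\bigl(\sqrt2\,m\,u_\mu
- (\sqrt3-\sqrt2)\,\del_\mu\del\cdot u/m\bigr).
\end{align*}

\item
The commutation relations alone force a single St\"uckelberg field, of
rank~$j-1$. The rest of the tower, and with it the growth like $j^3$ rather
than~$j^2$, is due to the requirement that $s$ be of first order.

\item
If only symmetric tensors are used, the Proposition excludes thin hooks
below~$j$ altogether. Every such first-order system, minimal or not, contains
each rank at least as many times as the tower does.

\item
The theorems concern one free particle, in four dimensions, and gauges of
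the Feynman type. We make no claim about formulations with dipole fields, nor
about the existence of interactions.
\end{itemize}

\end{document}
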